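\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Crit}{Crit}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\DB}{\underline{\Omega}}

\begin{document}
\title{Positivity for regular systems of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A system of weights is regular if its Poincar\'e series is a polynomial. From four variables on, such a system need not come from an isolated singularity. We prove that the coefficients of the polynomial are nevertheless nonnegative in four and five variables. The same holds in any number of variables if the system admits a polynomial with at most one-dimensional critical locus.
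\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $W=(w_1,\dots,w_n;d)$ be a system of integers with $0<w_i<d$, and form the power series
\begin{equation}\label{eq:chi}
\chi_W(t)=\prod_{i=1}^n\frac{1-t^{d-w_i}}{1-t^{w_i}}=\sum_{k\geq 0}c_kt^k .
\end{equation}
Following K.~Saito \cite{KS}, we call $W$ \emph{regular} if $\chi_W$ is a polynomial. A polynomial $f\in\CC[x_1,\dots,x_n]$ has \emph{type} $W$ if it is homogeneous of degree $d$ when $x_i$ has weight $w_i$.

If some $f$ of type $W$ has an isolated critical point, then $\chi_W$ is the Hilbert series of its Jacobian ring, so $W$ is regular and all $c_k\geq0$. For $n\leq 3$ every regular system arises in this way \cite[Theorem 3]{KS}. This fails for $n\geq4$, and the question is whether regularity alone forces the $c_k$ to be nonnegative. We settle the first two open cases.

\begin{thm}\label{thm:main}
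Let $W$ be a regular system with $n\leq5$. Then all coefficients of $\chi_W$ are nonnegative.
\end{thm}

\begin{rem}
Already for $n=4$ there are infinitely many regular systems that are not the type of any isolated singularity; see Remark \ref{rem:family}.
\end{rem}

We deduce Theorem \ref{thm:main} from a statement with no restriction on $n$.

\begin{thm}\label{thm:curve}
Let $W$ be a regular system. Assume that some polynomial $f$ of type $W$ has critical locus $\Crit f\subset\CC^n$ of dimension at most one. Then all coefficients of $\chi_W$ are nonnegative.
\end{thm}

The proof expresses each $c_k$ as a sum of two Hodge numbers; see Equation \eqref{eq:final}. Lemma \ref{lem:crit} gives a numerical test for the assumption.

\begin{rem}
We do not settle the question for arbitrary regular systems with $n\geq6$. Our argument needs a certain projective hypersurface to have finitely many singular points, and we can guarantee this only for $n\leq 5$.
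\end{rem}

\subsection{Motivation and context}
Kouchnirenko \cite[Remarque 1.13(i)]{Ko} characterised the types of isolated singularities by a condition on the semigroups generated by subsets of the weights. Regularity is the same condition with groups in place of semigroups \cite[Section 3]{HZ}. Ivlev's system $(1,24,33,58;265)$ shows that the two conditions differ \cite[Section 12.3]{AGV}. Hertling and Zilke asked for other examples \cite[Problem 4]{HZ}, and Hertling and Mase supplied them \cite{HM}. As far as we know, positivity for all regular systems in a given number of variables was known only for $n\leq3$.

Positivity also bears on monodromy. The Milnor--Orlik formula attaches to $W$ a divisor supported on the $d$-th roots of unity, which for an isolated singularity is the divisor of the characteristic polynomial of the monodromy. For regular $W$ it equals $\sum_k c_k[e^{2\pi i(k+|w|)/d}]$, where $|w|=\sum w_i$ \cite[Lemma 5.4]{HM}. Under the assumptions of either theorem, this divisor is therefore effective.

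The same series occur in combinatorics. Let $a_1,\dots,a_N$ be a palindromic sequence of nonnegative integers and let $b\geq1$. Then
\[
\prod_{i=1}^N\Big(\frac{1-t^{b+i}}{1-t^i}\Big)^{a_i}=\chi_W(t),
\]
where $W$ has degree $b+N+1$ and contains the weight $i$ exactly $a_i$ times. These are the fake Gaussian products, which are the subject of a positivity conjecture of Stanton; see \cite{GK,GLY}. The main positivity criterion of \cite{GLY} comes from a regular sequence with the prescribed degrees. In the examples of Remark \ref{rem:family} no such sequence exists.

\subsection{Sketch of the proof of Theorem \ref{thm:main}}
An elementary argument shows that for $n\leq5$, after cancelling factors in \eqref{eq:chi}, a general $f$ satisfies the assumption of Theorem \ref{thm:curve}. The hypersurface
\[
X=(f+x_0^d=0)\subset\PP(1,w_1,\dots,w_n)
\]
is then quasismooth outside a finite set $\Sigma$. If $X$ could be deformed to a quasismooth hypersurface, the $c_k$ would be Hodge numbers of the deformation \cite{St77}. Such a deformation need not exist. However, regularity allows us to construct a hypersurface $X'$ of larger degree that has the same singularities as $X$ and does deform in this way. We show that $c_k$ is computed by the cohomology of $X$ together with the vanishing cohomology of $X'$. Only one group contributes with a negative sign, and it is a quotient of the vanishing cohomology.

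Three ingredients have close precedents. For hypersurfaces in smooth varieties, the comparison of virtual and actual $\chi_y$-genera through vanishing cycles is in \cite{CMSS}. The computation of local invariants by globalising a smoothing is the method of \cite{Lo}. The control of cohomology above the middle degree by the singular points appears in \cite{Di,St83}.

\subsection{Structure of the paper}
Section \ref{sec:setup} introduces $X$ and states Proposition \ref{pro:vir}, which identifies the $c_k$ with Euler characteristics. Theorem \ref{thm:curve} is proved in Section \ref{sec:isolated}, and Theorem \ref{thm:main} in Section \ref{sec:proof}. The Appendix contains the computation behind Proposition \ref{pro:vir}.

\section{Initial setup}\label{sec:setup}

\subsection{Regular systems}
Comparing orders of vanishing at a primitive $r$-th root of unity, we see that $W$ is regular if and only if
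\begin{equation}\label{eq:reg}
\#\{i: r\mid w_i\}\leq\#\{j: r\mid d-w_j\}\qquad\text{for all } r\geq1 .
\end{equation}
For a nonempty set $I\subset\{1,\dots,n\}$, let $\langle I\rangle$ be the additive monoid generated by the $w_i$ with $i\in I$. Let $T_I$ be the torus where the coordinates $x_i$ with $i\in I$ are nonzero and all other coordinates vanish.

\begin{rem}\label{rem:family}
Let $a\geq4$, and put $b=a^2+1$, $g=a-2$ and $u=g(a+b)+1$. Consider
\[
W=(1,\ ga,\ gb,\ u;\ d),\qquad d=gab+1 .
\]
One has $d-ga=(a-1)u$, hence
\[
\chi_W(t)=\frac{1-t^{d-gb}}{1-t}\cdot\frac{1-t^{(a-1)u}}{1-t^u}\cdot
\frac{(1-t^{gab})(1-t^{g(ab-a-b)})}{(1-t^{ga})(1-t^{gb})}.
\]
All three factors are polynomials, because $a$ and $b$ are coprime. So $W$ is regular.

The number $ab-a-b$ is not a nonnegative integral combination of $a$ and $b$, and $d-ga\equiv d-gb\equiv1\pmod g$. Thus, of any four polynomials of degrees $d-w_i$, at most one is nonzero on the $(x_2,x_3)$-plane, and the four have a curve of common zeros. In particular $W$ is not the type of an isolated singularity. The third factor above has coefficient $-1$ in degree $g(ab-a-b)$.

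The system $(3,8,38,49;155)$ behaves in the same way and has no weight equal to $1$.
\end{rem}

\subsection{A hypersurface with a cyclic action}\label{sec:X}
From here to the end of Section \ref{sec:isolated}, $W$ and $f$ are as in Theorem \ref{thm:curve}, and we fix a coefficient $c_k$.

Doubling $d$ and all the weights replaces $\chi_W(t)$ by $\chi_W(t^2)$, so we may assume that $d$ is even. Now adjoin a variable of weight $d/2$ and add its square to $f$. This changes neither $\chi_W$ nor $\dim\Crit f$, and it increases $|w|$ by $d/2$. After doing this three or four times, we may assume that $n\geq4$ and that $d$ does not divide $k+|w|$. Write
\begin{equation}\label{eq:pj}
k+|w|=(p+1)d-\nu,\qquad p\geq0,\quad 1\leq \nu\leq d-1 .
\end{equation}

Introduce a variable $x_0$ of weight $1$. Let $\cP=[(\CC^{n+1}\setminus0)/\CC^\times]$ be the weighted projective stack, and let $\pi\colon\cP\to\PP=\PP(1,w_1,\dots,w_n)$ be its coarse moduli space. The group $\Gamma=\mu_d$ acts by scaling $x_0$. It acts on functions and on cohomology by pullback. We write $s$ for its character on the function $x_0$, and put $\eta=s^{-\nu}$. This character is nontrivial.

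Put
\[
F=f+x_0^d,\qquad X=(F=0)\subset\PP,\qquad m=\dim X=n-1\geq3 .
\]
The affine cone over $X$ has singular locus $C=\{0\}\times\Crit f$. The image of $C\setminus0$ in $\PP$ is a finite set $\Sigma$, fixed pointwise by $\Gamma$.

\begin{dfn}
A hypersurface $Y=(G=0)\subset\PP$ is \emph{admissible} if $G$ is $\Gamma$-invariant and $\Crit G\subset C$. It is \emph{quasismooth} if $\Crit G\subset\{0\}$.
\end{dfn}

An admissible $Y$ is normal, and has only quotient singularities outside $\Sigma$. Let $\cY\subset\cP$ be the corresponding substack, and let $D=\deg G$. Consider the complex
\[
K_Y^p=\Big[\oo_{\cY}(-pD)\to\Omega^1_{\cP}|_{\cY}(-(p-1)D)\to\dots\to\Omega^p_{\cP}|_{\cY}\Big]
\]
in degrees $-p,\dots,0$, with differential $dG\wedge$. It is built from the conormal map of $\cY$ in $\cP$, so it depends only on the embedded hypersurface. It resolves $\Omega^p_{\cY}$ wherever $\cY$ is smooth.

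For a mixed Hodge structure $H$ with an action of $\Gamma$, let $h(H)$ be the dimension of the $\eta$-isotypic part of the $p$-th graded piece of its Hodge filtration. The function $h$ is additive in exact sequences. We put
\[
e(Y)=\sum_i(-1)^i\,h\big(H^i(Y)\big),\qquad
e_{\vir}(Y)=(-1)^p\chi(\cY,K^p_Y)_\eta ,
\]
where the subscript denotes the multiplicity of $\eta$ in the equivariant Euler characteristic.

\begin{pro}\label{pro:vir}
The number $e_{\vir}(Y)$ depends only on the degree of $Y$. Moreover,
\[
e_{\vir}(X)=(-1)^mc_k .
\]
\end{pro}

The proof is in the Appendix.

\section{Hypersurfaces with isolated singularities}\label{sec:isolated}

\subsection{Basic notions}
Let $x\in\PP$ be represented by $\xi\in\CC^{n+1}\setminus0$, with stabiliser $\mu_r\subset\CC^\times$. Choose $i$ with $\xi_i\neq0$, and let $U_x$ be the germ at $\xi$ of the hyperplane $x_i=\xi_i$. Near $x$, the stack $\cP$ is $[U_x/\mu_r]$. If $x\in\Sigma$, the group $\mu_r\times\Gamma$ acts linearly on $U_x$.

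\begin{dfn}
Two admissible hypersurfaces \emph{have the same singularities} if, for every $x\in\Sigma$, a $(\mu_r\times\Gamma)$-equivariant analytic automorphism of $U_x$ carries the germ of the first to the germ of the second.
\end{dfn}

We use the following standard results.
\begin{enumerate}[(a)]
\item A variety $Y$ has a functorial Du Bois complex $\DB^p_Y$ with coherent cohomology sheaves. If $Y$ is projective, then $\mathbb H^q(Y,\DB^p_Y)=\gr^pH^{p+q}(Y,\CC)$. Where $Y$ has quotient singularities, $\DB^p_Y$ is the sheaf $\Omega^{[p]}_Y$ of reflexive $p$-forms. Its analytic cohomology stalks at a point depend only on the analytic germ of $Y$. See \cite{DB} and \cite[Chapter 7]{PS}.
\item The local cohomology groups $H^i_x(Y)$ carry mixed Hodge structures that depend only on the analytic germ at $x$. See \cite{St83} and \cite[Chapter 6]{PS}.
\item The link of an isolated hypersurface singularity of dimension $m$ is an $(m-2)$-connected closed oriented manifold of dimension $2m-1$. The Milnor fibre of any smoothing is homotopy equivalent to a wedge of $m$-spheres. See \cite{Mi}.
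\item Nearby and vanishing cycles lift to mixed Hodge modules, compatibly with proper direct images \cite{MS}. For a projective family with quasismooth general fibre, the hypercohomology of the nearby cycles is the limit mixed Hodge structure. The graded pieces of its Hodge filtration have the same dimensions as those of the general fibre.
\end{enumerate}
By functoriality, all of these constructions are compatible with the action of $\Gamma$.

\subsection{Proof of Theorem \ref{thm:curve}}
We first show that the difference between $e_{\vir}$ and $e$ is local.

\begin{lem}\label{lem:local}
If $Y$ is admissible and quasismooth, then $e_{\vir}(Y)=e(Y)$. If $Y$ and $Y'$ are admissible and have the same singularities, then
\[
e_{\vir}(Y)-e(Y)=e_{\vir}(Y')-e(Y').
\]
\end{lem}

\begin{proof}
By (a), $e(Y)=(-1)^p\chi(Y,\DB^p_Y)_\eta$. The functor $\pi_*$ is exact, so $e_{\vir}(Y)=(-1)^p\chi(Y,\pi_*K_Y^p)_\eta$.

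Let $\Sigma_Y\subset\Sigma$ be the set where $\cY$ is singular, and let $j\colon Y\setminus\Sigma_Y\to Y$ be the inclusion. Let $E$ be either $\pi_*K^p_Y$ or $\DB^p_Y$. Invariant forms on a smooth chart are the reflexive forms on its quotient, so in both cases $j^*E=j^*\Omega^{[p]}_Y$. This proves the first statement.

Since $Y$ is normal and $\Sigma_Y$ is finite, $j_*j^*\Omega_Y^{[p]}=\Omega_Y^{[p]}$. Restriction therefore gives a map $\rho_E\colon\mathcal H^0(E)\to\Omega^{[p]}_Y$. Its kernel and cokernel, and the sheaves $\mathcal H^i(E)$ for $i\neq0$, have finite length and are supported on $\Sigma_Y$. In the representation ring of $\Gamma$,
\[
\chi(E)-\chi(\Omega_Y^{[p]})=\sum_{x\in\Sigma_Y}\Big([\ker\rho_E]_x-[\operatorname{coker}\rho_E]_x+\sum_{i\neq0}(-1)^i[\mathcal H^i(E)]_x\Big).
\]
Each summand depends only on the hypersurface germ in $U_x$ with its action of $\mu_r\times\Gamma$. Subtracting the formulas for the two choices of $E$ proves the second statement.
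\end{proof}

The next lemma is the only step in this section that uses regularity.

\begin{lem}\label{lem:global}
There are admissible hypersurfaces $X'=(F'=0)$ and $(H=0)$ of the same degree, such that $X'$ has the same singularities as $X$ and $(H=0)$ is quasismooth.
\end{lem}

\begin{proof}
Choose a positive integer $\kappa$ that exceeds by at least two the Milnor number of $F|_{U_x}$ for every $x\in\Sigma$. Put $\ell=\lcm(d,w_1,\dots,w_n)$. Let $A_1,\dots,A_n$ be powers of the partial derivatives of $f$, chosen to have a common degree $N_0$ divisible by $\ell$. Their common zero locus in $\CC^n$ is $\Crit f$.

Let $N$ be a large multiple of $\ell$. The monomials $x_i^{N/w_i}$, $1\le i\le n$, have no common zero on $\Sigma$. So some $B\in\CC[x_1,\dots,x_n]$ of degree $N$ vanishes at no point of $\Sigma$. Let $F'$ be a general linear combination of
\begin{equation}\label{eq:system}
BF,\qquad x_0^{d+N},\qquad A_l^{\kappa}\,\mathbf m ,
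\end{equation}
where $1\leq l\leq n$ and $\mathbf m$ runs over the monomials in $x_1,\dots,x_n$ of degree $d+N-\kappa N_0$. All these polynomials are $\Gamma$-invariant of degree $d+N$. We scale $F'$ so that the coefficient of $BF$ is $1$.

\emph{Step 1: $\Crit F'\subset C$.} By Euler's identity, the critical points of $F'$ lie on $F'=0$. On the open set $x_0\neq0$ the system \eqref{eq:system} has no base points, so by Bertini's theorem there are no critical points there. It remains to treat the sets $T_I\setminus C$ inside $x_0=0$. Let $r=\gcd(w_i:i\in I)$, and recall that $\langle I\rangle$ contains all large multiples of $r$.

Suppose that $r\mid d$. Then some $\mathbf m$ in \eqref{eq:system} involves only the variables indexed by $I$. The system has no base points on $T_I\setminus C$, and Bertini's theorem on this variety again excludes critical points.

Suppose that $r\nmid d$. By \eqref{eq:reg}, the set $J=\{j:r\mid d-w_j\}$ has at least $|I|$ elements. It is disjoint from $I$. For each $j\in J$ there is a monomial $\mathbf m=x_j\mathbf m_j$ in \eqref{eq:system} such that $\mathbf m_j$ involves only the variables indexed by $I$. At a point $\xi\in T_I\setminus C$,
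\[
d(A_l^\kappa x_j\mathbf m_j)=A_l(\xi)^\kappa\,\mathbf m_j(\xi)\,dx_j ,
\]
and this is nonzero for some $l$. So being critical at $\xi$ imposes at least $|J|\geq\dim T_I$ independent linear conditions on the system. Hence a general member has finitely many critical points in $T_I\setminus C$. The set of these points is stable under $\CC^\times$, so it is empty.

\emph{Step 2: the singularities agree.} Fix $x\in\Sigma$, and put $g=(BF)|_{U_x}$ and $g'=F'|_{U_x}$. Since $B$ is a unit on $U_x$, the function $g$ defines the germ of $X$ and has the same Milnor number $\mu$ as $F|_{U_x}$. Both $g$ and $g'$ transform by the same character of $\mu_r\times\Gamma$.

Let $\mathfrak m$ be the maximal ideal of $\oo_{U_x}$, and write $\operatorname{Jac}$ for the Jacobian ideal. We have $\mathfrak m^\mu\subset\operatorname{Jac}(g)$, and therefore
\[
g'-g\in\mathfrak m^\kappa\subset\mathfrak m^2\operatorname{Jac}(g).
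\]
We now run Mather's proof of finite determinacy equivariantly. Put $g_\lambda=g+\lambda(g'-g)$. Nakayama's lemma gives $\operatorname{Jac}(g_\lambda)=\operatorname{Jac}(g)$, also with $\lambda$ as a local holomorphic parameter. So, locally in $\lambda$, there is a holomorphic family of vector fields $v_\lambda$ vanishing at $\xi$ with $v_\lambda(g_\lambda)=g-g'$. Because $g_\lambda$ and $g-g'$ have the same character, the average of $v_\lambda$ over $\mu_r\times\Gamma$ satisfies the same equation. Integrating the averaged fields from $\lambda=0$ to $\lambda=1$ gives an equivariant automorphism of $U_x$ carrying $g$ to $g'$.

\emph{Step 3: the polynomial $H$.} Let $H$ be a general linear combination of $x_0^{d+N}$ and of all monomials of degree $d+N$ in $x_1,\dots,x_n$. The argument of Step 1, with $A_l^\kappa$ replaced by $1$ and $C$ by $\{0\}$, shows that $\Crit H\subset\{0\}$.
\end{proof}

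Put $X'_\epsilon=(F'+\epsilon H=0)$. Quasismoothness is an open condition in this pencil, so $X'_\epsilon$ is quasismooth for small $\epsilon\neq0$.

\begin{lem}\label{lem:vanishing}
There is a mixed Hodge structure $V$ with an action of $\Gamma$ such that:
\begin{enumerate}[(i)]
\item $e(X'_\epsilon)-e(X')=(-1)^m\,h(V)$ for small $\epsilon\neq0$;
\item there is an equivariant surjection of mixed Hodge structures $V\to H^{m+1}_\Sigma(X')$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi$ and $\varphi$ be the nearby and vanishing cycles at $\epsilon=0$ of the constant sheaf on the total space of the family. They fit in a triangle
\begin{equation}\label{eq:triangle}
\QQ_{X'}\to\psi\to\varphi\xrightarrow{+1}
\end{equation}
of complexes of mixed Hodge modules.

At a point of $X'\setminus\Sigma$, the family is smooth in the chart $U_x$, hence equivariantly a product. So $\varphi$ vanishes there. At $x\in\Sigma$, the Milnor fibre of the family is $M_x/\mu_r$, where $M_x\subset U_x$ is the Milnor fibre of a smoothing of an isolated hypersurface singularity. By (c), the complex $\varphi$ has cohomology only in degree $m$, with global sections
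\[
V=\bigoplus_{x\in\Sigma}H^m(M_x)^{\mu_r}.
\]
Taking hypercohomology in \eqref{eq:triangle} and using (d) gives (i).

Taking hypercohomology with supports in $\Sigma$ gives an exact sequence
\[
V\to H^{m+1}_\Sigma(X')\to\mathbb H^{m+1}_\Sigma(\psi)=\bigoplus_{x\in\Sigma}H^{m+1}_c(M_x)^{\mu_r}.
\]
By Poincar\'e duality and (c), $H_c^{m+1}(M_x)\cong H_{m-1}(M_x)=0$. This gives (ii).
\end{proof}

\begin{lem}\label{lem:lefschetz}
One has $H^i(X,\CC)_\eta=0$ for $i\neq m,m+1$. The natural map
\[
H^{m+1}_\Sigma(X,\CC)_\eta\to H^{m+1}(X,\CC)_\eta
\]
is surjective.
\end{lem}

\begin{proof}
The variety $\PP\setminus X$ is affine of dimension $m+1$ and has quotient singularities. Hence $H^i_c(\PP\setminus X)=0$ for $i\leq m$, and $H^i(\PP)\to H^i(X)$ is surjective for $i<m$. The group $\Gamma$ acts trivially on $H^*(\PP)$, so it acts trivially on $H^i(X)$ for $i<m$.

Put $X^\circ=X\setminus\Sigma$. Since $\Gamma$ fixes $\Sigma$ pointwise, it also acts trivially on $H^i_c(X^\circ)$ for $i<m$. The variety $X^\circ$ has quotient singularities, so by Poincar\'e duality $\Gamma$ acts trivially on $H^i(X^\circ)$ for $i>m$. As $\eta$ is nontrivial, the exact sequence
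\[
H^i_\Sigma(X)\to H^i(X)\to H^i(X^\circ)
\]
shows that $H^i_\Sigma(X)_\eta\to H^i(X)_\eta$ is surjective for every $i>m$.

Finally, for $i\geq2$ we have $H^i_x(X)=H^{i-1}(L_x)^{\mu_r}$, where $L_x$ is the link of the singularity in $U_x$. By (c) this group vanishes for $i>m+1$ unless $i=2m$. In that degree $\Gamma$ acts trivially, because it preserves the orientation of $L_x$. Hence $H^i(X)_\eta=0$ for $i>m+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
The hypersurfaces $X'$ and $X'_\epsilon$ have the same degree, and $X'_\epsilon$ is quasismooth. By Proposition \ref{pro:vir} and Lemma \ref{lem:local}, $e_{\vir}(X')=e(X'_\epsilon)$. Since $X$ and $X'$ have the same singularities, the same two results give
\[
(-1)^mc_k=e_{\vir}(X)=e(X)+e(X'_\epsilon)-e(X').
\]
By Lemmas \ref{lem:vanishing}(i) and \ref{lem:lefschetz}, this reads
\[
c_k=h\big(H^m(X)\big)-h\big(H^{m+1}(X)\big)+h(V).
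\]
By (b), $H^{m+1}_\Sigma(X')\cong H^{m+1}_\Sigma(X)$ as mixed Hodge structures with an action of $\Gamma$. Consider the composite
\[
\beta\colon V\to H^{m+1}_\Sigma(X')\cong H^{m+1}_\Sigma(X)\to H^{m+1}(X).
\]
It is an equivariant morphism of mixed Hodge structures, and it is surjective on $\eta$-isotypic parts by Lemmas \ref{lem:vanishing}(ii) and \ref{lem:lefschetz}. Therefore
\begin{equation}\label{eq:final}
c_k=h\big(H^m(X)\big)+h(\ker\beta),
\end{equation}
which is nonnegative.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We return to an arbitrary regular system $W$, and drop the normalisations of Section \ref{sec:X}. For a nonempty set $I\subset\{1,\dots,n\}$, put
\[
J(I)=\{j: d-w_j\in\langle I\rangle\}.
\]
If $d\notin\langle I\rangle$, then $J(I)$ is disjoint from $I$. The first lemma is the usual dimension count behind Kouchnirenko's criterion, with the inequality relaxed by one.

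\begin{lem}\label{lem:crit}
Assume that $|J(I)|\geq|I|-1$ whenever $d\notin\langle I\rangle$. Then a general $f$ of type $W$ has $\dim\Crit f\leq1$.
\end{lem}

\begin{proof}
We examine each torus $T_I$. If $d\in\langle I\rangle$, the polynomials of type $W$ have no common zero on $T_I$. By Bertini's theorem and Euler's identity, a general one has no critical point there.

If $d\notin\langle I\rangle$, then for each $j\in J(I)$ there is a monomial $x_j\mathbf m_j$ of degree $d$, where $\mathbf m_j$ involves only the variables indexed by $I$. Its differential at any point of $T_I$ is a nonzero multiple of $dx_j$. Being critical at such a point thus imposes at least $|J(I)|$ independent conditions on $f$. For general $f$, the set $T_I\cap\Crit f$ has dimension at most $|I|-|J(I)|\leq1$.
\end{proof}

\begin{lem}\label{lem:half}
There is a regular subsystem $W'$ of $W$, possibly empty, with $\chi_{W'}=\chi_W$ and with all weights at most $d/2$.
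\end{lem}

\begin{proof}
Suppose that $w_i>d/2$. By \eqref{eq:reg} with $r=w_i$, some $d-w_j$ is a positive multiple of $w_i$. Since $d-w_j<2w_i$, we have $w_i+w_j=d$, and $j\neq i$. The $i$-th and $j$-th factors of \eqref{eq:chi} cancel. Delete both weights and repeat.
\end{proof}

\begin{lem}\label{lem:six}
Assume that all weights are at most $d/2$. If there is a set $I$ with $d\notin\langle I\rangle$ and $|J(I)|\leq|I|-2$, then $n\geq6$.
\end{lem}

\begin{proof}
By \eqref{eq:reg}, each $w_i$ with $i\in I$ divides some $d-w_j$, and then $j\in J(I)$. In particular $J(I)$ is nonempty. If $|J(I)|\geq2$, then $|I|\geq4$ and $n\geq|I|+|J(I)|\geq6$.

Assume that $J(I)=\{j\}$, and put $L=d-w_j$. Then $|I|\geq3$. Choose three indices in $I$, with weights $a\leq b\leq c$. All three weights divide $L$.

Take any two of the three indices, with weights $u$ and $v$. By \eqref{eq:reg} with $r=\gcd(u,v)$, there is an index $l\neq j$ such that $\gcd(u,v)$ divides $M=d-w_l$. Since $l\notin J(I)$, the number $M$ is not a nonnegative integral combination of $u$ and $v$. Sylvester's formula for the Frobenius number gives
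\[
M\leq\lcm(u,v)-u-v .
\]
On the other hand, $M\geq d/2>L/2$, and $\lcm(u,v)$ divides $L$. Hence
\begin{equation}\label{eq:pair}
\lcm(u,v)=L\qquad\text{and}\qquad w_l=d-M>u+v .
\end{equation}

Let $l$ and $l'$ be indices obtained in this way from the pairs $(a,c)$ and $(b,c)$. By \eqref{eq:pair} their weights exceed $c$, so they are not among the three chosen indices. They also differ from $j$. If $l=l'$, then $d-w_l$ is divisible by
\[
\lcm\big(\gcd(a,c),\gcd(b,c)\big)=\gcd\big(\lcm(a,b),c\big)=\gcd(L,c)=c ,
\]
where we used \eqref{eq:pair} for the pair $(a,b)$. This contradicts $l\notin J(I)$. So $j$, $l$, $l'$ and the three chosen indices are six distinct indices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:half} we may assume that all weights are at most $d/2$; if no weights remain, then $\chi_W=1$. Since $n\leq5$, Lemma \ref{lem:six} shows that the assumption of Lemma \ref{lem:crit} holds. A general polynomial of type $W$ therefore has critical locus of dimension at most one, and Theorem \ref{thm:curve} applies.
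\end{proof}

\appendix
\section{Proof of Proposition \ref{pro:vir}}

We work in the $\Gamma$-equivariant Grothendieck group of $\cP$. We write $t$ for the class of $\oo(-1)$, and $s$ for the character of Section \ref{sec:X}. The Euler sequence gives $[\Omega^1_{\cP}]=st+\sum_{i=1}^nt^{w_i}-1$. Hence, for $Y$ of degree $D$,
\begin{equation}\label{eq:Kclass}
\sum_{q\geq0}(-z)^q[K^q_Y]=\frac{1-t^D}{1-zt^D}\cdot\frac{(1-zst)\prod_i(1-zt^{w_i})}{1-z}.
\end{equation}
The right-hand side depends only on $D$, which proves the first statement.

The cohomology of $\oo(a)$ on $\cP$ lies in degrees $0$ and $n$. These two groups are spanned by the Laurent monomials of degree $a$ in $x_0,\dots,x_n$ whose exponents are all nonnegative, respectively all negative. So the equivariant Euler characteristic of a Laurent polynomial $\gamma(t,s)$ is
\[
(\mathrm{CT}_0-\mathrm{CT}_\infty)\ \frac{\gamma(t,s)}{(1-st)\prod_i(1-t^{w_i})},
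\]
where $\mathrm{CT}_0$ and $\mathrm{CT}_\infty$ denote the constant terms of the expansions at $t=0$ and at $t=\infty$. Apply this to each coefficient of \eqref{eq:Kclass}, with $D=d$. We obtain
\[
\sum_q(-z)^q\chi(K^q_X)=(\mathrm{CT}_0-\mathrm{CT}_\infty)\,\Phi,\qquad
\Phi=\frac{1-t^d}{(1-z)(1-zt^d)}\cdot\frac{1-zst}{1-st}\cdot\prod_i\frac{1-zt^{w_i}}{1-t^{w_i}},
\]
where $\Phi$ is first expanded as a power series in $z$.

The term $\mathrm{CT}_0\Phi=1/(1-z)$ involves only the trivial character. To expand at infinity, put $\tau=t^{-1}$. Then
\[
\frac{1-zst}{1-st}=z-(1-z)\sum_{i\geq1}s^{-i}\tau^i .
\]
The coefficient of $\eta=s^{-\nu}$ in this series is $-(1-z)\tau^\nu/(1-\tau^d)$. Thus the coefficient of $\eta$ in $\Phi$ is
\[
\frac{\tau^{\nu-d}}{1-z\tau^{-d}}\,Q(z,\tau),\qquad
Q(z,\tau)=\prod_i\frac{z-\tau^{w_i}}{1-\tau^{w_i}}=\sum_{a=0}^nz^aQ_a(\tau),
\]
where each $Q_a$ is a power series in $\tau$. Taking the coefficient of $z^p$ gives
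\[
e_{\vir}(X)=-[\tau^{(p+1)d-\nu}]\sum_{a\leq p}\tau^{ad}Q_a(\tau).
\]
For $a>p$ the series $\tau^{ad}Q_a$ has order at least $(p+1)d$, so we may extend the sum to all $a$. It then equals
\[
Q(\tau^d,\tau)=(-1)^n\tau^{|w|}\chi_W(\tau).
\]
By \eqref{eq:pj}, we conclude that $e_{\vir}(X)=(-1)^{n-1}c_k$. \qed

\begin{thebibliography}{CMSS}

\bibitem[AGV]{AGV}
V.~I. Arnold, S.~M. Gusein-Zade, and A.~N. Varchenko, \emph{Singularities of differentiable maps, Vol.~I}, Birkh\"auser, 1985.

\bibitem[CMSS]{CMSS}
S.~E. Cappell, L.~Maxim, J.~Sch\"urmann, and J.~L. Shaneson, \emph{Characteristic classes of complex hypersurfaces}, Adv. Math. \textbf{225} (2010), 2616--2647.

\bibitem[Di]{Di}
A.~Dimca, \emph{Betti numbers of hypersurfaces and defects of linear systems}, Duke Math. J. \textbf{60} (1990), 285--298.

\bibitem[DB]{DB}
Ph.~Du~Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France \textbf{109} (1981), 41--81.

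\bibitem[GK]{GK}
M.~Gatzweiler and C.~Krattenthaler, \emph{A positivity conjecture for a quotient of $q$-binomial coefficients}, arXiv:2502.06032.

\bibitem[GLY]{GLY}
M.~Gatzweiler, F.~Levic\'an-Santib\'a\~nez, and A.~Yoshida, \emph{Cyclotomic generating functions, empty weighted complete intersections and positivity}, arXiv:2603.22226.

\bibitem[HM]{HM}
C.~Hertling and M.~Mase, \emph{The combinatorics of weight systems and characteristic polynomials of isolated quasihomogeneous singularities}, arXiv:2108.02295.

\bibitem[HZ]{HZ}
C.~Hertling and P.~Zilke, \emph{Seven combinatorial problems around quasihomogeneous singularities}, arXiv:1801.08272.

\bibitem[Ko]{Ko}
A.~G. Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. \textbf{32} (1976), 1--31.

\bibitem[Lo]{Lo}
E.~Looijenga, \emph{Riemann--Roch and smoothings of singularities}, Topology \textbf{25} (1986), 293--302.

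\bibitem[Mi]{Mi}
J.~Milnor, \emph{Singular points of complex hypersurfaces}, Annals of Mathematics Studies, vol.~61, Princeton University Press, 1968.

\bibitem[PS]{PS}
C.~Peters and J.~Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

\bibitem[KS]{KS}
K.~Saito, \emph{Regular system of weights and associated singularities}, Complex analytic singularities, Adv. Stud. Pure Math., vol.~8, 1987, pp.~479--526.

\bibitem[MS]{MS}
M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[St77]{St77}
J.~Steenbrink, \emph{Intersection form for quasi-homogeneous singularities}, Compositio Math. \textbf{34} (1977), 211--223.

\bibitem[St83]{St83}
J.~Steenbrink, \emph{Mixed Hodge structures associated with isolated singularities}, Singularities, Part 2, Proc. Sympos. Pure Math., vol.~40, Amer. Math. Soc., 1983, pp.~513--536.

\end{thebibliography}
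\end{document}
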